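\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\F}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\pgroup}{\mathrm{P\Sigma Aut}}
\newcommand{\pout}{\mathrm{P\Sigma Out}}
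\newcommand{\rel}[2]{\langle #1\mid #2\rangle}

\begin{document}

\title[Cacti and higher BNSR-invariants]{Pure symmetric automorphisms of free groups, cacti, and higher BNSR-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the BNSR-invariants $\Sigma^m$ of the pure symmetric automorphism group $\pgroup_n$ of the free group $F_n$. We prove that a non-negative character whose support graph has $c$ components lies in $\Sigma^{n-c-1}\setminus\Sigma^{n-c}$, and we compute $\Sigma^2$ completely for every $n$. For all $m$ and $n$ we show that the homotopical and homological invariants agree, that the complement of $\Sigma^m$ is a finite union of rational subspheres, and that a character lies in $\Sigma^m$ exactly when its living subcomplex of McCullough--Miller space is $(m-1)$-acyclic. The proofs use shellings of the space of cacti and a family of presentations indexed by a choice of root.
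\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

A group $H$ of type $\F_\infty$ has a descending chain of open subsets $\Sigma^1(H)\supseteq\Sigma^2(H)\supseteq\cdots$ of its character sphere, the Bieri--Neumann--Strebel--Renz (BNSR) invariants. They determine which subgroups containing $H'$ are of type $\F_m$, and their homological versions $\Sigma^m(H;\Z)$ do the same for type $\FP_m$. For right-angled Artin groups they were all computed by Meier, Meinert and VanWyk \cite{MMV}, in terms of the ``living'' part of a flag complex.

This paper concerns the group $G=\pgroup_n$, $n\ge2$, of automorphisms of $F_n=\langle x_1,\dots,x_n\rangle$ that preserve the conjugacy class of each $x_i$. It is also called the McCool group or the pure loop braid group. It is generated by the automorphisms $\alpha_{ij}$ that conjugate $x_i$ by $x_j$ and fix the other basis elements, and a character $\chi\colon G\to\R$ amounts to an arbitrary choice of the numbers $a_{ij}=\chi(\alpha_{ij})$. For $\chi\ne0$ we call the least $m$ with $[\chi]\notin\Sigma^m(G)$ the \emph{depth} $\dep(\chi)$.

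Orlandi-Korner computed $\Sigma^1(G)$ \cite{OK}. Zaremsky proved that characters with all $a_{ij}>0$, or all $a_{ij}<0$, have depth $n-1$ \cite[Theorem~A]{Zar}. Ershov and Zaremsky \cite{EZ} then showed that $\Sigma^{n-2}(G)$ is dense and $\Sigma^{n-1}(G)$ is empty, and gave a sufficient condition for membership in $\Sigma^2(G)$. Ardaiz Gal\'e, Escart\'in Ferrer and Mart\'inez P\'erez \cite{AEM} extended the dense-or-empty dichotomy to many other groups. These density results settle the generic case, but do not identify the characters of smaller depth.

To state our results, put $[n]=\{1,\dots,n\}$ and $N=\{0,\dots,n\}$, and set $a_{0j}=-\sum_{i\in[n]\setminus\{j\}}a_{ij}$. For $j\in[n]$, the $j$th \emph{column} $a_j$ is the function $i\mapsto a_{ij}$ on $N\setminus\{j\}$. We write $a_j(I)=\sum_{i\in I}a_{ij}$.
\begin{itemize}
\item The \emph{support graph} of $\chi$ has vertex set $[n]$, with $i$ and $j$ adjacent if $a_{ij}\neq0$ or $a_{ji}\ne0$. Its number of components is $c(\chi)$.
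\item We call $\chi$ \emph{cancellation-free} if $a_j(I)\neq0$ whenever $I\subseteq[n]\setminus\{j\}$ contains some $i$ with $a_{ij}\ne0$. This holds, for instance, if $a_{ij}\ge0$ for all $i,j\in[n]$.
\item The \emph{cost} of column $j$ is $\kappa_j=n-\nu_j$, where $\nu_j$ is the largest number of blocks in a partition of $N\setminus\{j\}$ into sets $I$ with $a_j(I)=0$.
\end{itemize}

\begin{thmA}
Every non-zero character $\chi$ of $\pgroup_n$ satisfies
\[\max_j\kappa_j\le\dep(\chi)\le n-c(\chi).\]
The upper bound is attained if $\chi$ is cancellation-free. The lower bound is attained if $\chi$ has only one non-zero column.
\end{thmA}

This contains \cite[Theorem~A]{Zar} and the results of \cite{EZ} on $\Sigma^{n-2}(G)$ and $\Sigma^{n-1}(G)$. It shows that a single positive column already forces depth $n-1$. It also shows that a character pulled back from a positive character of $\pgroup_m$ has depth exactly $m-1$, as was suspected in \cite{Zar}. If $\chi\neq0$ sends each $\alpha_{ij}$ to $0$ or $1$ and $c=c(\chi)$, then $\ker\chi$ is of type $\F_{n-c-1}$ but not $\FP_{n-c}$.

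For $e\subseteq N$ let $V_e$ be the space of characters with $a_{ij}=0$ unless $i,j\in e$. For disjoint $P,P'\subseteq N$ with $|P|=3$ and $|P'|=2$, let $W_{P,P'}$ be the space of characters for which $a_j$ is a multiple of $\one_{P\setminus\{j\}}-\one_{P'}$ when $j\in P$, and is zero when $j\notin P$. Here $\one_I$ is the indicator function of $I$.

\begin{thmB}
Let $\chi$ be a non-zero character of $\pgroup_n$. Then $[\chi]\notin\Sigma^2(\pgroup_n)$ if and only if $\chi$ lies in one of the following spaces:
\begin{enumerate}
\item $V_e$, with $|e|=4$;
\item $V_e+V_{e'}$, with $|e|=|e'|=3$;
\item $W_{P,P'}$.
\end{enumerate}
\end{thmB}

In this notation the complement of $\Sigma^1(G)$ is given by the $V_e$ with $|e|=3$. Thus the first two families have counterparts in degree one, while the third is a new phenomenon. Together with \cite{OK,EZ}, Theorem~B determines every invariant of $\pgroup_4$.

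The group $G$ acts, with free abelian stabilizers, on a contractible complex $Y$, a basepointed version of McCullough--Miller space. The \emph{living subcomplex} $Y_\chi$ consists of the simplices whose stabilizer is not contained in $\ker\chi$.

\begin{thmC}
For all $n\ge2$ and $m\ge1$, and every non-zero character $\chi$ of $G=\pgroup_n$, the following are equivalent:
\begin{enumerate}
\item $[\chi]\in\Sigma^m(G)$;
\item $[\chi]\in\Sigma^m(G;\Z)$;
\item $Y_\chi$ is $(m-1)$-acyclic.
\end{enumerate}
The complement of $\Sigma^m(G)$ is a finite union of subspheres, each defined by equations of the form $a_j(I)=0$.
\end{thmC}

In particular a subgroup containing $G'$ is of type $\F_m$ if and only if it is of type $\FP_m$. The implication (3)$\Rightarrow$(2) is an instance of a theorem of Schmitt \cite[Theorem~3.2]{MMV}. The converse was known for discrete characters that are non-zero on every non-trivial stabilizer \cite[Section~3]{AEM}.

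For general $m\ge3$ we do not obtain a list of the subspheres in Theorem~C, and $Y_\chi$ is an infinite complex. Any such list must be intricate. By Theorem~A, if $a_j$ is the only non-zero column then $[\chi]\in\Sigma^{n-2}(G)$ exactly when no non-empty collection of the numbers $a_{ij}$, $i\in[n]\setminus\{j\}$, sums to zero. So deciding membership is at least as hard as the subset-sum problem.

The paper is arranged as follows. Sections~\ref{sec:bnsr} and~\ref{sec:groups} collect facts about the invariants and the groups. Section~\ref{sec:cacti} introduces the space of cacti and the living subcomplex, and Section~\ref{sec:shell} bounds the homological depth. We prove Theorem~B in Section~\ref{sec:two} and deduce Theorems~A and~C in Section~\ref{sec:final}.

\section{BNSR-invariants}\label{sec:bnsr}

Let $H$ be of type $\F_m$, let $Z$ be the universal cover of a $K(H,1)$ with one vertex and finite $m$-skeleton, and let $\chi\ne0$ be a character. Write $Z_{\ge t}$ for the full subcomplex on the vertices $g$ with $\chi(g)\ge t$. Then $[\chi]\in\Sigma^m(H)$ if for each $t$ there is $t'\le t$ such that $Z_{\ge t}\to Z_{\ge t'}$ is trivial on $\pi_k$ for all $k<m$. Using reduced homology instead defines $\Sigma^m(H;\Z)$. For $m=2$ we may take $Z$ to be the Cayley complex of a finite presentation. We call $g\in H$ \emph{live} if $\chi(g)\ne0$.

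\begin{cit}\cite{BR,Renz}\label{cit:basic}
Let $H$ be of type $\F_\infty$. The sets $\Sigma^m(H)\subseteq\Sigma^m(H;\Z)$ are open. They agree for $m=1$, and $\Sigma^m(H)=\Sigma^2(H)\cap\Sigma^m(H;\Z)$ for $m\ge2$. A subgroup containing $H'$ is of type $\F_m$ (respectively $\FP_m$) if and only if all non-zero characters vanishing on it lie in $\Sigma^m(H)$ (respectively $\Sigma^m(H;\Z)$).
\end{cit}

The \emph{Novikov ring} $\Lambda$ consists of the formal integral combinations of elements of $H$ that, for each $t$, involve only finitely many $g$ with $\chi(g)\le t$. If $g$ is live then $g-1$ is a unit of $\Lambda$.

\begin{cit}[Sikorav; see \cite{Bieri}]\label{cit:sikorav}
Let $H$ be of type $\F_\infty$. Then $[\chi]\in\Sigma^m(H;\Z)$ if and only if $H_q(H;\Lambda)=0$ for all $q\le m$.
\end{cit}

We will also use two operations that preserve $\Sigma^2$. Both go back to Meinert. The second is a form of the criterion from his thesis that was first applied to McCool groups in \cite{EZ}.

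\begin{lemma}[Adding a generator or a relator]\label{lem:add}
Let $H$ be finitely presented and let $[\chi]\in\Sigma^2(H)$.
\begin{enumerate}
\item If $u,u'\in H$ satisfy $\chi(u)=\chi(u')\ne0$, then every extension of $\chi$ to $\langle H,s\mid s^{-1}us=u'\rangle$ lies in $\Sigma^2$ of that group.
\item If $\rho\in\ker\chi$ commutes with a live element, and $R$ is the normal closure of $\rho$, then $[\chi]\in\Sigma^2(H/R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem~3.2]{MMV}, a character of a group acting cocompactly on a tree lies in $\Sigma^2$ if it restricts to non-zero characters in $\Sigma^2$ of the vertex groups and in $\Sigma^1$ of the edge groups. Applying this to the Bass--Serre tree gives (1).

For (2), let $Z$ and $Z'$ be the Cayley complexes of $H$ and $H/R$, and let $\gamma$ be a live element commuting with $\rho$. Membership in $\Sigma^1$ passes to quotients. A loop in $Z'_{\ge t}$ lifts to a path in $Z_{\ge t}$ from some $g$ to $hg$, with $h\in R$. Write $h$ as a product of elements $g_i\rho^{\pm1}g_i^{-1}$. Multiplying $g_i$ on the right by a power of $\gamma$, we may assume $\chi(g_i)\ge t$.

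Since $[\chi]\in\Sigma^1(H)$, we can travel from $g$ to $g_i$, read $\rho^{\pm1}$, and return along a translate of the outward path, all within some $Z_{\ge t'}$. Concatenating $R$-translates of these paths gives a second path from $g$ to $hg$, whose image is null-homotopic in $Z'_{\ge t'}$. The two paths are homotopic in some $Z_{\ge t''}$. Neither $t'$ nor $t''$ depends on the loop.
\end{proof}

\section{Pure symmetric automorphism groups}\label{sec:groups}

McCool \cite{McCool} showed that $G$ is presented by the $\alpha_{ij}$ and the following relations, in which different letters denote different indices:
\[
\text{(R1) }[\alpha_{il},\alpha_{km}]=1,\qquad
\text{(R2) }[\alpha_{il},\alpha_{kl}]=1,\qquad
\text{(R3) }[\alpha_{il}\alpha_{kl},\alpha_{ik}]=1.
\]
Define $\alpha_{0j}$ by $\prod_{i\in N\setminus\{j\}}\alpha_{ij}=1$. For $I\subseteq N\setminus\{j\}$ put $\alpha_{I,j}=\prod_{i\in I}\alpha_{ij}$, so that $\chi(\alpha_{I,j})=a_j(I)$. The second index of an $\alpha$ is never $0$. The relations among the factors give
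\begin{equation}\label{eq:comm}
[\alpha_{I,l},\alpha_{J,m}]=1\quad\text{if $l=m$, or $(I\cup\{l\})\cap(J\cup\{m\})=\emptyset$, or $J\cup\{m\}\subseteq I$.}
\end{equation}
In the last case, each $\alpha_{km}$ with $k\in J$ commutes with $\alpha_{kl}\alpha_{ml}$ by (R3), and with the other factors of $\alpha_{I,l}$ by (R1).

\begin{lemma}[Change of root]\label{lem:pres}
Let $r\in[n]$ and $S=N\setminus\{r\}$. Then $G$ has a presentation $\mathcal P_r$ whose generators are the $\alpha_{il}$ with $i\in S$ and $l\in[n]\setminus\{i\}$. Its relations are $\alpha_{S,r}=1$ and all instances of \textup{(R1)--(R3)} among these generators.
\end{lemma}

\begin{proof}
Consider the presentation with generators $\alpha_{il}$ for all $i\in N$, all the relations $\alpha_{N\setminus\{l\},l}=1$, and all instances of (R1)--(R3). For any $r\in N$ we can eliminate the generators $\alpha_{rl}=\alpha_{N\setminus\{r,l\},l}^{-1}$. Each instance of (R1)--(R3) that contained one of them becomes a case of \eqref{eq:comm} with $r\notin I\cup J$, and so is redundant. We are left with $\mathcal P_r$ if $r\neq0$, and with McCool's presentation if $r=0$.
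\end{proof}

\section{The space of cacti}\label{sec:cacti}

Let $E\subseteq N$ with $|E|\ge2$. A \emph{hypertree} on $E$ is a collection of subsets of size at least two, called edges, whose incidence graph with $E$ is a tree. Deleting a vertex $j$ from that graph partitions $E\setminus\{j\}$ into the \emph{branches} at $j$. We write $\sigma\le\tau$ if $\sigma$ is obtained from $\tau$ by repeatedly merging two edges that meet. Equivalently, every branch of $\sigma$ is a union of branches of $\tau$ at the same vertex.

Let $\HT(E)$ be the poset of hypertrees in which $0$, if it belongs to $E$, lies in only one edge. Its maximal elements are ordinary trees. From now on, \emph{tree} means a tree in which $0$, if present, is a leaf. For $\tau\in\HT(N)$, let $A_\tau\le G$ be the free abelian group generated by the $\alpha_{I,j}$ with $j\in[n]$ and $I$ a branch at $j$.

\begin{definition}[Cactus]
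A \emph{cactus} on $E$ consists of oriented circles $S_j$ of length one, for $j\in E\setminus\{0\}$, and a marked point $S_0$ if $0\in E$, glued together at points in the pattern of a hypertree in $\HT(E)$. We write $\theta_{ij}$ for the point of $S_j$ nearest to $S_i$.
\end{definition}

The branches at $j$ are the level sets of $i\mapsto\theta_{ij}$, and the $\theta_{ij}$ determine the cactus. So we may regard a cactus as a point $\theta$ of the torus
\[\prod_{j\in E\setminus\{0\}}(\R/\Z)^{E\setminus\{j\}}\big/(\R/\Z).\]
Let $T_\tau$ be the subtorus on which every function $i\mapsto\theta_{ij}$ is constant on the branches of $\tau$ at $j$. It consists of the cacti whose hypertree is at most $\tau$, and it has dimension $|E|-2$ when $\tau$ is a tree. The space of all cacti on $E$ is $X(E)=\bigcup_\tau T_\tau$. We put $X=X(N)$.

Let $Y$ be the order complex of the set of pairs $(gA_\tau,\tau)$, with $g\in G$ and $\tau\in\HT(N)$, where $(gA_\sigma,\sigma)\le(gA_\tau,\tau)$ for $\sigma\le\tau$. The order complex of $\HT(N)$ is a strict fundamental domain. The stabilizer of a simplex is that of its least vertex.

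\begin{cit}\cite{MM}, see also \cite{McM}\label{cit:MM}
The pure symmetric outer automorphism group $\pout_{n+1}$ of $\langle x_0,\dots,x_n\rangle$ acts on a contractible complex, with strict fundamental domain the order complex of all hypertrees on $N$. The stabilizer of $\tau$ is free abelian of rank $|\tau|-1$. It is generated by the classes of the automorphisms that conjugate one branch at some $j\in N$ by $x_j$.
\end{cit}

The space $X$ is Griffin's space of cactus products of circles, and the next lemma is due to him \cite{Griffin}. We derive it from Citation~\ref{cit:MM} to fix the identifications.

\begin{lemma}
The space $X$ is a $K(G,1)$ in which $\pi_1(T_\tau)=A_\tau$, the element $\alpha_{I,j}$ being the loop that carries $I$ once around $S_j$. The complex $Y$ is contractible.
\end{lemma}

\begin{proof}
The projection from the homotopy colimit of the $T_\tau$ to their union $X$ is a homotopy equivalence, since its fibres are order complexes of posets with a least element. The same holds for the space $X^+$ of cacti in which $S_0$ is also a circle. There the homotopy colimit is the Borel construction of the action in Citation~\ref{cit:MM}, so $X^+$ is a $K(\pout_{n+1},1)$.

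Collapsing $S_0$ retracts $X^+$ onto $X$. Hence $X$ is aspherical, and $\pi_1(X)$ is the subgroup of $\pout_{n+1}$ generated by the $\pi_1(T_\tau)$ for $\tau\in\HT(N)$. This is the copy of $G$ that fixes $x_0$. The Borel construction of $Y$ is the homotopy colimit of the $T_\tau$. It is therefore a $K(G,1)$, and $Y$ is contractible.
\end{proof}

Call $\tau$ \emph{live} if $\chi(A_\tau)\ne0$. The live hypertrees form an upward closed subposet $L_\chi$. The complex $Y_\chi$ is the union of the translates of $|L_\chi|$, and the quotient map retracts it onto $|L_\chi|$. Let $\R_\chi$ denote $\R$ with $g$ acting by $e^{\chi(g)}$.

\begin{proposition}\label{prop:living}
We have $[\chi]\in\Sigma^m(G;\Z)$ if and only if $Y_\chi$ is $(m-1)$-acyclic. In that case $H_q(X;\R_\chi)=0$ for $q\le m$.
\end{proposition}

\begin{proof}
Let $M$ be $\Lambda$ or $\R_\chi$. For live $g\in A_\tau$, the map $g-1$ is invertible on $M$ and induces zero on $H_*(A_\tau;M)$. So this homology vanishes for live $\tau$. Hence $H_*^G(Y_\chi;M)=0$, and $H_*(G;M)\cong H_*^G(Y,Y_\chi;M)$.

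Let $K=\ker\chi$. Let $C\subseteq C_*(Y,Y_\chi)$ be spanned by the $K$-translates of the simplices of the fundamental domain. This is a subcomplex. Simplices outside $Y_\chi$ have stabilizers in $K$, so $C_*(Y,Y_\chi)=\Z G\otimes_{\Z K}C$. Each term of $C$ is a finite sum of modules $\Z[K/A_\tau]$, which are of type $\FP_\infty$. Thus $C$ is quasi-isomorphic to a non-negative complex $D$ of finitely generated free $\Z K$-modules, and
\[H_*(Y,Y_\chi)=H_*(\Z G\otimes_{\Z K}D),\qquad H_*(G;M)=H_*(M\otimes_{\Z K}D).\]

The complex $\Z G\otimes_{\Z K}D$ is a direct sum of copies of $D$ indexed by $\chi(G)$. The complex $\Lambda\otimes_{\Z K}D$ is the part of the corresponding product with finitely many non-zero coordinates below each height. So $H_q(Y,Y_\chi)$ and $H_q(G;\Lambda)$ each vanish exactly when $H_q(D)$ does. Since $Y$ is contractible, Citation~\ref{cit:sikorav} gives the first claim. If $D$ is exact in degrees at most $m$, then so is $\R_\chi\otimes_{\Z K}D$.
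\end{proof}

\begin{corollary}\label{cor:flats}
The complement of $\Sigma^m(G;\Z)$ is a finite union of subspheres defined by equations $a_j(I)=0$.
\end{corollary}

\begin{proof}
The complex $Y_\chi$ depends only on which of the finitely many numbers $a_j(I)$ vanish. So the complement is a union of strata of the arrangement of hyperplanes $a_j(I)=0$. It is closed, and the closure of a stratum is an intersection of these hyperplanes.
\end{proof}

\section{Shellings and homological depth}\label{sec:shell}

Let $\dep_\Z(\chi)$ be the least $m$ with $[\chi]\notin\Sigma^m(G;\Z)$. In this section we prove Theorem~A with $\dep_\Z$ in place of $\dep$.

\begin{definition}[Piece, core, shelling]
A \emph{piece} of $X(E)$ is a set
\[B=\{\theta\in T_\tau\mid\varphi_1(\theta)\ne0,\dots,\varphi_k(\theta)\ne0\},\]
where $\tau$ is a tree and the $\varphi$'s are linearly independent functions on $T_\tau$ of the form $\theta_{ij}-\theta_{i'j}$. Its \emph{core} is the common kernel of the $\varphi$'s in $T_\tau$. A \emph{shelling} is a partition of $X(E)$ into pieces, ordered so that every initial union is closed.
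\end{definition}

Independent differences of coordinates extend to a basis of the character lattice of $T_\tau$. So the core is a torus $T$, and the pair $(T_\tau,T_\tau\setminus B)$ is the product of $T$ with a $k$-torus relative to its $(k-1)$-skeleton.

\begin{lemma}\label{lem:shell}
Suppose $X$ has a shelling in which every core either contains a live loop or has dimension at most $n-1-m$. Then $\dep_\Z(\chi)\ge m$.
\end{lemma}

\begin{proof}
By excision, the relative homology of two consecutive initial unions, with coefficients in $\Lambda$, is $H_{*-k}(T;\Lambda)$. Here $T$ is the core of the new piece and $k=n-1-\dim T$. This vanishes if $T$ contains a live loop, and otherwise it vanishes in degrees below $m$. Now apply Citation~\ref{cit:sikorav}.
\end{proof}

\subsection{Shelling from one circle}

The cells in the next proof are close to the forest bases for homology in \cite{JMM,Griffin}. The difference is that we root the trees at a circle rather than at the marked point.

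\begin{proposition}\label{prop:column}
For every $r\in[n]$ we have $\dep_\Z(\chi)\ge\kappa_r$. Also, each $X(E)$ has non-zero Euler characteristic.
\end{proposition}

\begin{proof}
Fix $r\in E\setminus\{0\}$. Given $\theta\in X(E)$ and $i\ne r$, let $y_i$ be the point of $S_i$ nearest to $S_r$. If $y_i\in S_r$, declare $r$ to be the parent of $i$. Otherwise the parent is the unique $p$ with $y_i\in S_p$ and $y_i\ne y_p$. This defines a tree $\tau(\theta)$ rooted at $r$, and $\theta\in T_{\tau(\theta)}$.

The cacti with $\tau(\theta)=\tau$ form a piece of $T_\tau$, defined by $\theta_{ip}\ne\theta_{rp}$ for each $i$ with parent $p\ne r$. At any other point of $T_\tau$, the parent of each vertex is one of its ancestors in $\tau$, and some parent has changed. So ordering the trees by the sum of the distances to $r$ gives a shelling.

The core for $\tau$ moves the branches at $r$ around $S_r$, and has dimension $\deg_\tau(r)-1$. For $E=N$, if the core contains no live loop then $a_r$ sums to zero on each branch. Hence $\deg_\tau(r)\le\nu_r$, and Lemma~\ref{lem:shell} gives the first claim.

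Pieces with a core of positive dimension contribute nothing to the Euler characteristic. The others are open cells of dimension $|E|-2$, one for each tree in which $r$ is a leaf, and such trees exist.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\tau$ be any hypertree on $N$, and let $0\neq\chi\in\sum_{e\in\tau}V_e$. Then
\[\dep_\Z(\chi)\le\sum_{e\in\tau}(|e|-2)=n-|\tau|.\]
\end{proposition}

\begin{proof}
Restricting the coordinates $\theta_{ij}$ gives a map $X\to\prod_{e\in\tau}X(e)$, and $\chi$ is pulled back from the product. This map has a section. Indeed, for each $j\in e\setminus\{0\}$ fix an index $i\in e\setminus\{j\}$. Given cacti on the edges $e$, identify all copies of $S_j$ so that the chosen points $\theta_{ij}$ match, and identify all copies of $S_0$.

So the homology of the product with coefficients in $\R_\chi$ is a summand of $H_*(X;\R_\chi)$. Each $X(e)$ has dimension $|e|-2$ and non-zero Euler characteristic, so it has non-zero twisted homology in some degree at most $|e|-2$. The K\"unneth formula and Proposition~\ref{prop:living} finish the proof.
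\end{proof}

\subsection{Shelling by successive hulls}

\begin{proposition}\label{prop:hull}
If $\chi$ is cancellation-free then $\dep_\Z(\chi)\ge n-c(\chi)$.
\end{proposition}

\begin{proof}
Renumber $[n]$ so that every vertex of the support graph either has a smaller neighbour or is the least vertex of its component. Call the vertices $t\ge2$ of the second kind \emph{idle}; there are $c(\chi)-1$ of them. For each $t\ge2$ choose a \emph{centre} $q_t$. If $a_{tq}\ne0$ for some $1\le q<t$, let $q_t$ be such a $q$. Otherwise let $q_t=t$. In the latter case, unless $t$ is idle, $a_{it}\ne0$ for some $1\le i<t$.

\emph{Hulls.} For $\theta\in X$, let $E_t$ consist of $1,\dots,t$ and those $h>t$ for which $\theta_{1h},\dots,\theta_{th}$ are not all equal. The circles indexed by $E_t$ have connected union. Marking its point nearest to $S_0$ gives a cactus $\theta^t$ on $E_t\cup\{0\}$. Thus $\theta^1$ is a marked circle and $\theta^n=\theta$.

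If $t\in E_{t-1}$ then $\theta^t=\theta^{t-1}$. Otherwise we call $t$ a \emph{level}. Then $E_t\setminus E_{t-1}$ is the chain $C_t=(h_1,\dots,h_b)$, with $h_b=t$, of circles traversed on the way from $\theta^{t-1}$ to $S_t$. The condition $h\in E_t$ is open, and once all the $E_t$ are fixed the order of each chain is locally constant. We first order cacti by $\sum_t|E_t|$. It then suffices to cut the set of cacti with prescribed chains into pieces whose initial unions are relatively closed.

At a level $t$, the cactus $\theta^t$ is obtained from $\theta^{t-1}$ by two free choices. The first is the \emph{shape} of the chain, namely the $b-1$ non-zero numbers $\theta_{th}-\theta_{1h}$ for $h\in C_t\setminus\{t\}$. The second is a point $x$ of the cactus $\Omega_t$ formed by attaching the chain at the marked point of $\theta^{t-1}$. If $x$ lies in $\theta^{t-1}$, we reattach the chain at $x$ and keep the marked point. If $x$ lies in the chain, we keep the chain in place and move the marked point to $x$.

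\emph{Pieces.} Partition $\Omega_t$ into parts indexed by $E_t$. Part $q_t$ is the circle $S_{q_t}$. For $k\neq q_t$, part $k$ is $S_k$ with its point nearest to $S_{q_t}$ removed. Let $k_t$ index the part containing $x$. We show by induction over the levels that prescribing all the $k_t$ defines a piece.

Suppose the cacti $\theta^{t-1}$ with the prescribed earlier data form a piece of $T_\tau$, and let $k=k_t$. If $k\in E_{t-1}$, let $\tau'$ be $\tau$ with the path $C_t$ attached at $k$. Otherwise let $\tau'$ be obtained by attaching $C_t$ at the neighbour of $0$ and then moving the leaf $0$ to $k$. The restriction $T_{\tau'}\to T_\tau$ is onto, and the shape together with the position of $x$ on $S_k$ gives coordinates on its fibres.

The new conditions are that the shape parameters are non-zero and, if $k\ne q_t$, that $x$ is not the removed point. The last condition reads
\begin{equation}\label{eq:cond}
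\begin{aligned}
\theta_{tk}&\ne\theta_{ik}&&\text{if $k\in E_{t-1}$,}&&\text{where $i=q_t$ if $q_t<t$, and $i=0$ if $q_t=t$;}\\
\theta_{0k}&\ne\theta_{ik}&&\text{if $k\in C_t$,}&&\text{where $i=1$ if $q_t<t$, and $i=t$ if $q_t=t$.}
\end{aligned}
\end{equation}
So we obtain a piece of $T_{\tau'}$. The dimension of the core increases by one if $k_t=q_t$, and is otherwise unchanged.

With the earlier data fixed, every $\Omega_t$ lies in the torus of a single tree, namely $\tau$ with $C_t$ attached at the neighbour of $0$. Order the values of $k_t$ by their distance from $q_t$ in this tree. An initial union of parts is then a union of entire circles, so the condition that $x$ lies in it is closed. Ordering lexicographically, starting from the lowest level, therefore gives a shelling of $X$.

\emph{Cores.} Suppose $k_t=q_t=q$ at a level $t$ that is not idle. Moving $x$ around $S_q$ is a loop in the core at that level. Up to orientation it carries a set $I$ around $S_q$, where $I=C_t$ if $q<t$, and $I=E_t\setminus\{t\}$ if $q=t$. In both cases $I$ contains an index $i$ with $a_{iq}\ne0$.

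This loop lifts to the core at each later level $u$, by adding either all or none of $C_u$ to $I$. We add $C_u$ if $k_u\in I$, or if $k_u=q\ne q_u$ and the index $i$ in \eqref{eq:cond} for level $u$ lies in $I$. Otherwise we add nothing. Hence the final core contains a loop $\alpha_{I',q}$ with $I\subseteq I'\subseteq[n]$. This loop is live because $\chi$ is cancellation-free.

So if a core contains no live loop, then $k_t=q_t$ only at idle levels, and the core has dimension at most $c(\chi)-1$. Now apply Lemma~\ref{lem:shell}.
\end{proof}

\section{The second invariant}\label{sec:two}

Call $\chi$ \emph{listed} if it lies in one of the spaces in Theorem~B. We show that listed characters lie outside $\Sigma^2(G;\Z)$, and that all others lie in $\Sigma^2(G)$.

\subsection{Listed characters}

\begin{proposition}\label{prop:listed}
If $\chi\neq0$ is listed then $[\chi]\notin\Sigma^2(G;\Z)$.
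\end{proposition}

\begin{proof}
A set of size three or four, or two triples sharing at most one element, can be completed to a hypertree on $N$ by edges of size two. Two triples sharing two elements lie in a set of size four. So Proposition~\ref{prop:upper} covers the first two families.

Now let $\chi\in W_{P,P'}$, with $P=\{p,q,r\}$ and $P'=\{s,t\}$. Since $\Sigma^2(G;\Z)$ is open, we may assume $a_j\neq0$ for all $j\in P\setminus\{0\}$. By Proposition~\ref{prop:living} it suffices to show that $Y_\chi$ is not $1$-acyclic.

\emph{Suppose $0\notin P$.} For $j\in P$, let $L_j$ consist of the $\tau\in\HT(N)$ having a branch $I$ at $j$ with $a_j(I)\ne0$. These upward closed sets cover $L_\chi$. Each is connected, because such a $\tau$ lies above $\{I\cup\{j\},N\setminus I\}$, which lies below the star with centre $j$. For distinct $j,k\in P$, a tree containing the path $s,j,k,t$, with all other vertices attached to $k$, lies in $L_j\cap L_k$.

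However, no tree lies in all three. Consider the subtree spanned by $P\cup P'$. If some $j\in P$ is a leaf of it, the tree is not in $L_j$. Otherwise the subtree is a path from $s$ to $t$, and the tree is not in $L_j$ for the middle element $j$ of $P$. So $L_p\cap L_q\cap L_r=\emptyset$, and Mayer--Vietoris gives $H_1(|L_\chi|)\ne0$. Since $|L_\chi|$ is a retract of $Y_\chi$, we are done.

\emph{Suppose $0\in P$.} Let $\omega_{j;ik}=d(\theta_{ij}-\theta_{kj})$, a constant $1$-form on the ambient torus. It vanishes on $T_\tau$ unless $j$ separates $i$ from $k$ in $\tau$. Therefore $\omega_{j;ik}\wedge\omega_{i;jk}$ vanishes on every $T_\tau$. The form
\[z=\omega_{s;pq}\wedge\omega_{t;qr}+\omega_{t;pq}\wedge\omega_{s;qr}\]
is alternating in $p,q,r$. Label $P$ so that $q\ne0$. Then column $q$ is a multiple of the form
\[w_q=\omega_{q;ps}+\omega_{q;rt}=\omega_{q;pt}+\omega_{q;rs}.\]
Using one expression for each term of $z$, we see that $w_q\wedge z$ vanishes on every $T_\tau$. Now $T_\tau$ is a product with one factor for each circle, and $z$ does not involve the factor of $S_q$. So $z$ vanishes on $T_\tau$ whenever $w_q$ does not. The same applies to the other non-zero column, so $z$ vanishes on $T_\tau$ for every live $\tau$.

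On the other hand, $z$ is non-zero on $T_\tau$ if $\tau$ is a tree containing the path $p,s,q,t,r$. So $z$ defines a non-zero class in $H^2(G;\R)$ that restricts to zero in $H^2_G(Y_\chi;\R)$. Hence $H^2_G(Y,Y_\chi;\R)\neq0$, and $Y_\chi$ is not $1$-acyclic.
\end{proof}

\subsection{Building the group from one column}\label{sec:build}

Fix a non-zero column $r$, the \emph{root}. Put $S=N\setminus\{r\}$ and $Q=\{i\in S\mid a_{ir}\ne0\}$. We build up the presentation $\mathcal P_r$ one step at a time using Lemma~\ref{lem:add}, so that $[\chi]$ lies in $\Sigma^2$ of the current group throughout. We say that a relator of $G$ \emph{can be imposed} if it commutes with a live element of the current group. Our aim is to reach $G$.

Call a generator or relator of $\mathcal P_r$ \emph{ordinary} if it does not involve the index $r$. To each of these we associate a partition of $S$. Its non-singleton blocks are $\{i,l\}$ for a generator $\alpha_{il}$, the two sets $\{i,l\}$ and $\{k,m\}$ for (R1), and $\{i,k,l\}$ for (R2) and (R3). Call the generator or relator \emph{critical} if $a_r$ sums to zero on every block, singletons included. Let $H_0$ be defined by $\mathcal P_r$ with the critical relators deleted, and with the critical generators and all relators containing them deleted.

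\begin{lemma}\label{lem:start}
We have $[\chi]\in\Sigma^2(H_0)$.
\end{lemma}

\begin{proof}
Start with the free abelian group generated by the $\alpha_{ir}$. For an ordinary generator $g$, the relations linking it to this group say that $g$ commutes with $\alpha_{B,r}$ for each block $B$ of its partition. If $g$ is not critical, one of these elements, say $\gamma$, is live. Adjoin $g$ with the relation $[g,\gamma]=1$. The other relators $[g,\alpha_{B,r}]$ then commute with $\gamma$, and can be imposed.

A non-critical ordinary relator has a block $B$ with $\alpha_{B,r}$ live. The partition of each generator occurring in it refines its own partition. So all these generators are present and commute with $\alpha_{B,r}$, and the relator can be imposed.
\end{proof}

If $\kappa_r\ge3$ then nothing is critical, so $H_0=G$ and $[\chi]\in\Sigma^2(G)$.

For the remaining cases we root all trees at $r$. A \emph{twist} of a tree is an element $\alpha_{I,l}$, where $I$ is a union of branches at $l$ that do not contain $r$. Two twists of the same tree commute by \eqref{eq:comm}. Let $\supp\chi\subseteq N$ be the set of indices that occur, in either position, in some non-zero $a_{ij}$.

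\begin{definition}[Live insertion]
Let $v\in\supp\chi\setminus\{r\}$ and let $\tau$ be a tree on $N\setminus\{v\}$. To \emph{insert} $v$ is to attach it as a leaf or to let it subdivide an edge. Each twist $\alpha=\alpha_{I,l}$ of $\tau$ then has a \emph{lift}, equal to $\alpha$ or $\alpha\alpha_{vl}$, that is a twist of the new tree.

We can always insert $v$ so that the new tree has a live twist $\gamma$ all of whose factors involve $v$. If some $a_{vl}\ne0$, attach $v$ to $l$ and take $\gamma=\alpha_{vl}$. Otherwise $a_v\ne0$, so $a_v(I)\neq0$ for the set $I$ of vertices beyond some edge; subdivide that edge and take $\gamma=\alpha_{I,v}$. We call this a \emph{live insertion}.
\end{definition}

\begin{lemma}\label{lem:insert}
Let $v\in\supp\chi\setminus\{r\}$. If all relations of $\mathcal P_r$ involving $v$ hold, then every ordinary relator not involving $v$ can be imposed.
\end{lemma}

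\begin{proof}
The relator is $[\alpha,\beta]$, where $\alpha$ and $\beta$ are twists of a tree on $N\setminus\{v\}$. This tree has the edges $il,lr,km,mr$ for (R1), the edges $il,kl,lr$ for (R2), and the edges $ik,kl,lr$ for (R3). All other vertices are attached to $r$.

Make a live insertion, and let $\alpha',\beta'$ be the lifts. The derivation of \eqref{eq:comm} shows that $\gamma$ commutes with $\alpha'$ and $\beta'$, using only relations that involve $v$. It remains to see that $[\alpha',\beta']=[\alpha,\beta]$. If just one of the twists changed, its new factor commutes with both $\alpha$ and $\beta$, by (R1) and (R2). Both change only for (R3), where $\alpha'=\alpha_{il}\alpha_{kl}\alpha_{vl}$ and $\beta'=\alpha_{ik}\alpha_{vk}$. Then $\alpha_{vk}$ commutes with $\alpha'$ and $\beta$, and $\alpha_{vl}$ commutes with $\alpha$ and $\beta$.
\end{proof}

\subsection{A column of cost two}

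\begin{proposition}\label{prop:costtwo}
If $\kappa_r=2$ and $\chi$ is not listed, then $[\chi]\in\Sigma^2(G)$.
\end{proposition}

\begin{proof}
Either $|Q|=3$, or $|Q|=4$ and $Q$ splits into two pairs on which $a_r$ sums to zero. No generator is critical, and the set of indices of each critical relator is $Q$. By Lemma~\ref{lem:insert} we may assume $\supp\chi=Q\cup\{r\}$. Since $\chi$ is not listed, $|Q|=4$.

For $Q=\{x,y,z,w\}$ write $\rel{xy}{zw}=[\alpha_{xy},\alpha_{zw}]$. The critical relators are those of this form for which $\{x,y\}$ and $\{z,w\}$ are zero-sum pairs. If $y$ or $w$ is $0$ there is no such relator, and we regard it as holding.

Consider the following table. In each row, \eqref{eq:comm} shows that $\gamma$ commutes with $\alpha'$ and $\beta'$ and that $[\alpha',\beta']=\rel{xy}{zw}$. Apart from (R2) and (R3), which hold, this uses only the relators in the last column. So if those hold and $\gamma$ is live, then $\rel{xy}{zw}$ can be imposed.
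\[
\begin{array}{c|c|c|c|l}
&\gamma&\alpha'&\beta'&\text{relators used}\\ \hline
\text{K1}&\alpha_{zy}\alpha_{wy}&\alpha_{xy}&\alpha_{zw}&\text{none}\\
\text{K2}&\alpha_{zy}&\alpha_{xy}&\alpha_{\{x,y,z\},w}&\rel{zy}{xw}\\
\text{K3}&\alpha_{zx}\alpha_{wx}&\alpha_{\{x,z,w\},y}&\alpha_{zw}&\rel{zx}{wy},\ \rel{wx}{zy}\\
\text{K4}&\alpha_{zx}&\alpha_{\{x,z\},y}&\alpha_{\{x,y,z\},w}&\rel{zy}{xw},\ \rel{zx}{yw}\\
\text{K5}&\alpha_{zx}&\alpha_{\{x,z,w\},y}&\alpha_{\{x,z\},w}&\rel{zy}{xw},\ \rel{zx}{wy}
\end{array}
\]

\emph{One zero-sum pairing.} Suppose $Q$ splits into zero-sum pairs in only one way. Then for a critical $\rel{xy}{zw}$, all relators in the last column hold. Since $\chi$ is not in the second family, some column $l\in Q$ has a non-zero entry on the pair not containing $l$. Each critical relator can be written, up to inversion, with $l=y$ or $l=x$. It can then be imposed by K1 or K2 in the first case, and by K3 or K4 in the second.

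\emph{Two zero-sum pairings.} Otherwise $a_r$ takes the values $1,1,-1,-1$ on $Q$, up to scale. For $l\in Q$, let $l^1$ and $l^2$ be its partners in the two zero-sum pairings, and let $l^3$ be the remaining element. The maps $l\mapsto l^s$ are the involutions of a Klein four-group. For $\{s,s'\}=\{1,2\}$ put
\[\lambda_s(l)=\rel{l^s\,l}{l^{s'}\,l^3},\qquad \mu_s(l)=\rel{l^s\,l}{l^3\,l^{s'}}.\]
Up to inversion, $\lambda_s(l)=\lambda_s(l^3)$ and $\mu_s(l)=\mu_s(l^{s'})$. For any fixed $l$, the critical relators are $\lambda_s(l)$, $\lambda_s(l^1)$, $\mu_s(l)$ and $\mu_s(l^3)$, for $s=1,2$.

Let $u_1,u_2,u_3$ be the entries of column $l$ at $l^1,l^2,l^3$. Say the column has \emph{type $s$} if $u_{s'}=u_3=0$. Applying the table with $y=l$ or $x=l$ gives the following rules.
\begin{itemize}
\item[(a)] If $l$ is not of type $s$, then $\mu_s(l)$ can be imposed (K1, K2).
\item[(b)] If $l$ is not of type $s$ and $\mu_{s'}(l)$ holds, then $\mu_s(l^3)$ can be imposed (K3, K5).
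\item[(c)] If $u_{s'}\ne0$ and $\lambda_{s'}(l)$ holds, then $\mu_s(l^3)$ can be imposed (K4).
\item[(d)] If $u_{s'}+u_3\ne0$, then $\lambda_s(l)$ can be imposed (K1), and so can $\lambda_s(l^1)$ once $\mu_{s'}(l)$ holds (K3).
\item[(e)] If $u_{s'}=-u_3\ne0$, then both relators $\lambda_s$ can be imposed once both relators $\lambda_{s'}$ hold (K2, K4).
\end{itemize}

Suppose first that some column $l\in Q$ is of neither type. Then (a) and (b) give all the $\mu$'s. If some column in $Q$ has $u_{s'}+u_3\ne0$ for some $s$, then (d) gives both relators $\lambda_s$. Rule (d) or (e), applied to column $l$, then gives both relators $\lambda_{s'}$, and we are done.

If there is no such column, then every column $k\in Q$ is a multiple of $\one_{\{r,k^3\}}-\one_{\{k^1,k^2\}}$. Since $\chi\notin W_{\{r,l,l^3\},\{l^1,l^2\}}$, some column $k\in\{l^1,l^2\}$ is non-zero. Now start again with $l$ as the root. Column $l$ also has cost two and two zero-sum pairings. Relative to it, column $k$ has $(u_1,u_2,u_3)$ proportional to $(1,-1,1)$ or $(-1,1,1)$. So the previous paragraph applies.

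Finally suppose every column in $Q$ has type $1$ or $2$. Since $\chi$ is not in the second family, there are non-zero columns $l$ of type $1$ and $k$ of type $2$. Rules (a) and (d) give $\mu_2(l)$, $\lambda_2(l)$, $\mu_1(k)$ and $\lambda_1(k)$.
\begin{itemize}
\item If $k=l^3$, then $\lambda_1(l)$ and $\lambda_2(k)$ hold, and (c) gives $\mu_2(l^3)$ and $\mu_1(k^3)$.
\item If $k=l^2$, then $\mu_1(l)$ holds, so (b) gives $\mu_2(l^3)$. Now $\mu_2(k)$ holds, and (b) gives $\mu_1(k^3)$.
\item The case $k=l^1$ is symmetric to the previous one.
\end{itemize}
In each case all the $\mu$'s hold, and (d) gives the remaining $\lambda$'s.
\end{proof}

\subsection{Columns of cost one}

\begin{proposition}\label{prop:costone}
If every $\kappa_j\le1$ and $\chi$ is not listed, then $[\chi]\in\Sigma^2(G)$.
\end{proposition}

\begin{proof}
Each non-zero column $j$ has exactly two non-zero entries. Their indices together with $j$ form a triple $e_j$. Since $\chi$ is not listed, there are three distinct triples $e_r,e_k,e_l$ whose union has at least five elements. Some index $v$ lies in exactly one of them, say $e_l$. Take $r$ as the root, write $e_r=\{r,x,y\}$, and put $O=N\setminus e_r$. Note that $v\in O$.

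The critical generators are $\alpha_{xy}$ and $\alpha_{yx}$. The critical relators not containing them are the $[\alpha_{xi},\alpha_{yi}]$ with $i\in O$.

\emph{The relators $[\alpha_{xi},\alpha_{yi}]$.} Choose $v'\in\supp\chi\setminus\{r,x,y,i\}$, and repeat the proof of Lemma~\ref{lem:insert} with $v'$. The live twist $\gamma$ is either a single generator or $\alpha_{xv'}\alpha_{iv'}\alpha_{yv'}$. If we keep the factors in this order, none of the ordinary relations used has $x$ and $y$ in a common block. So they all hold in $H_0$, and the relator can be imposed. All relations of $\mathcal P_r$ not containing $\alpha_{xy}$ or $\alpha_{yx}$ now hold.

\emph{The generator $s=\alpha_{xy}$.} No relator contains both critical generators. So by symmetry it suffices to adjoin $s$, when $y\neq0$, together with its relations. Consider the following \emph{letters}:
\[\alpha_{im}\ \ (i\in O,\ m\in[n]\setminus\{i\}),\qquad \alpha_{xm}\ \text{ and }\ \alpha_{xm}\alpha_{ym}\ \ (m\in O\setminus\{0\}).\]
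For a letter $u$, put $\psi(u)=\alpha_{iy}u\alpha_{iy}^{-1}$ if $u$ is $\alpha_{ix}$ or $\alpha_{xi}$ with $i\in O$, and put $\psi(u)=u$ otherwise. Extend $\psi$ to words letter by letter. The relations of $\mathcal P_r$ containing $s$ amount to $s^{-1}us=\psi(u)$ for all letters $u$. Call a word \emph{settled} if this relation holds for it. Products and inverses of settled words are settled.

Call a tree \emph{admissible} if $y$ separates $x$ from $r$. In such a tree we consider all twists $\alpha_{J,m}$ except those with $m\in\{y,r\}$ and $x\in J$. These twists are words in the letters, and they commute with each other in the current group. Let $I$ be the branch at $y$ containing $x$, and put $w=\alpha_{I\setminus\{x\},y}$. For each such twist $u=\alpha_{J,m}$ we have $\psi(u)=wuw^{-1}$. Indeed, there are three cases.
\begin{itemize}
\item If $m=x$, then $w$ conjugates each factor $\alpha_{ix}$ as $\alpha_{iy}$ does, by (R1).
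\item If $m\in I$ and $x\in J$, then $w$ conjugates the factor $\alpha_{xm}$ as $\alpha_{my}$ does, by (R1). It commutes with $\alpha_{J\setminus\{x\},m}$ by \eqref{eq:comm}.
\item Otherwise $\psi(u)=u$, and $w$ commutes with $u$ by \eqref{eq:comm}.
\end{itemize}
So $u$ is settled exactly when $[sw,u]=1$. This commutator commutes with every settled twist of the same tree, and Lemma~\ref{lem:add}(2) gives:
\begin{itemize}
\item[$(*)$] If an admissible tree has a live settled twist, then all its twists can be settled.
\end{itemize}

There is an admissible tree $\tau$ on $N\setminus\{v\}$ with a live twist $\delta=\alpha_{J,k}$. To find it, start with the path $r,y,x$. Since $e_k\ne e_r$, column $k$ has a non-zero entry either at some $i\in O$, or, with $k\in O$, at some $i\in\{x,r\}$. In the first case make $i$ a leaf at $k$. In the second, let $k$ subdivide the edge from $y$ to $i$. Attach all vertices not yet placed to $y$. Since $a_{vk}=0$, both $\delta$ and $\delta\alpha_{vk}$ are live.

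Make a live insertion of $v$ into $\tau$, with live twist $\gamma$. Adjoin $s$ with the relation $s^{-1}\gamma s=\psi(\gamma)$, using Lemma~\ref{lem:add}(1). By $(*)$ we can settle one of $\delta$ and $\delta\alpha_{vk}$. Both are twists of the tree obtained by attaching $v$ to $k$, so we can settle both.

Every tree obtained by inserting $v$ into $\tau$ now has a live settled twist, so all its twists can be settled. Attaching $v$ as a leaf settles the letters $\alpha_{vm}$. If $v\neq0$, subdividing an edge settles $\alpha_{B,v}$, where $B$ is the set of vertices beyond that edge. Working from the leaves towards the root, each of these words contains exactly one new letter. So all letters involving $v$ are settled.

Any other letter $u$ is a twist of some admissible tree on $N\setminus\{v\}$. Make a live insertion into that tree. Its live twist is a word in letters involving $v$, and so is settled. By $(*)$ we can settle the lift of $u$, and hence $u$ itself.
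\end{proof}

\begin{proof}[Proof of Theorem~B]
Listed characters lie outside $\Sigma^2(G)$ by Proposition~\ref{prop:listed}. An unlisted character lies in $\Sigma^2(G)$: use Lemma~\ref{lem:start} if some column has cost at least three, Proposition~\ref{prop:costtwo} if some column has cost two, and Proposition~\ref{prop:costone} otherwise.
\end{proof}

\section{Proofs of Theorems~A and~C}\label{sec:final}

\begin{proof}[Proof of Theorem~C]
Theorem~B and Proposition~\ref{prop:listed} show that $\Sigma^2(G)=\Sigma^2(G;\Z)$. By Citation~\ref{cit:basic}, $\Sigma^m(G)=\Sigma^m(G;\Z)$ for all $m$. The remaining statements are Proposition~\ref{prop:living} and Corollary~\ref{cor:flats}.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Theorem~C we have $\dep=\dep_\Z$. The lower bound is Proposition~\ref{prop:column}. For the upper bound, apply Proposition~\ref{prop:upper} to the hypertree with edges $C\cup\{0\}$, where $C$ runs over the components of the support graph. By Proposition~\ref{prop:hull}, this bound is attained when $\chi$ is cancellation-free.

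Finally, suppose $a_j$ is the only non-zero column. Partition $N\setminus\{j\}$ into $\nu_j$ sets $B$ with $a_j(B)=0$. Proposition~\ref{prop:upper}, applied to the hypertree with edges $B\cup\{j\}$, gives $\dep(\chi)\le n-\nu_j=\kappa_j$.
\end{proof}

\end{document}
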